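# Ballistic and Superdiffusive Heat Transport in a Class of One-Dimensional Many-Particle Lorentz Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the chain of $N$ fixed scatterers for which Collet, Eckmann and Mejía-Monasterio found numerically a heat conductivity growing like $N^{1/3}$. We prove that the deterministic chain is ballistic whenever its two reservoirs have different pressures. The entropy production then has an explicit positive lower bound that is independent of $N$ and holds arbitrarily far from equilibrium. If the hotter reservoir injects at least as many particles as the colder one, the conductivity is exactly of order $N$. For equal pressures, we prove that the Green–Kubo conductivity diverges but is $o(N)$, provided collisions are skipped with a small probability, which may tend to zero with $N$. The strictly deterministic case at equal pressures remains open.

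## 1 Introduction

For a mechanical system driven at its boundaries, even the order of magnitude of the stationary current is usually known only from simulations [1, 2]. The stationary state cannot be written down, and its ergodic properties are out of reach. It is therefore useful to have bounds on the current which require neither.

In this paper, we derive such bounds for the chain of Collet and Eckmann [3], in which tracer particles exchange momentum with $N$ fixed scatterers. A tracer that meets a scatterer collides with probability $\gamma/N$, so the bulk is deterministic when $\gamma=N$. For this case, Collet, Eckmann and Mejía-Monasterio [4] found numerically that $\kappa\sim N^{1/3}$ and that a tagged tracer superdiffuses. They presented this as anomalous conduction without an additional integral of motion. Eckmann and Young [5] later studied a variant with a fixed number of tracers, and described a ballistic transport of momenta by partly heuristic arguments. To our knowledge, no lower bound on the current, uniform in $N$, has been proved for the particle model.

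There is in fact an additional integral: the total momentum, scatterers included. The corresponding flux and the moving Maxwellians already appear in [3]. From this conservation law we obtain three results.

1. Between reservoirs of different pressures, the particle and energy currents cannot both tend to zero as $N\to\infty$. For example, equal injection rates and any two different temperatures give $\kappa\asymp N$ (Theorem 3.1). This holds for every $\gamma$, including $\gamma=N$.
2. On a ring, the mean square displacement of a tagged tracer has exponent $2$ for every mass ratio (Proposition 4.1). This too includes $\gamma=N$.
3. If $\gamma\to\infty$ and $N-\gamma\to\infty$, however slowly, the Green–Kubo conductivity associated with equal pressures tends to infinity and is $o(N)$ (Theorem 5.1).

The parameters simulated in [4] have equal pressures to six digits, so the first result does not contradict those data. We do not determine the exponent for equal pressures and $\gamma=N$.

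Several ideas come from earlier work. That momentum conservation produces ballistic currents goes back to Prosen and Campbell [6]. Doyon [7] bounded a current by a pressure difference, for two half-infinite systems put in contact. Bobylev, Grzhibovskis and Heintz [8] constrained the fluxes of the Boltzmann equation by combining conservation laws with the H-theorem. Sect. 3 does this for a particle system, without a closure assumption.

The use of a weak conservative noise is due to Olla, Varadhan and Yau [9]; see [10] for equilibrium fluctuations. The forward and backward martingales are those of Lyons and Zheng [11]. Sound modes are the accepted cause of anomalous conduction [12], and lower bounds from quadratic, almost conserved quantities were developed by Prosen [13] and Doyon [14].

In the next section we define the model. The driven chain is treated in Sect. 3, and the closed chain in Sects. 4 and 5.

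## 2 The Model

We set the tracer mass and Boltzmann's constant equal to $1$. The scatterers sit at $N$ distinct interior points of an interval, with arbitrary spacing. Each has mass $M\neq1$ and a momentum which we write as $\sqrt M\,w$.

Tracers fly freely until they reach a scatterer, an event we call an *encounter*. A coin $\epsilon$ is then read, equal to $1$ with probability $\theta=\gamma/N$ and to $0$ otherwise. If $\epsilon=0$ the tracer passes through. If $\epsilon=1$, its velocity $v$ and the variable $w$ are replaced by
$$
S(v,w)=(-\sigma v+\tau w,\ \tau v+\sigma w),\qquad \sigma=\frac{M-1}{M+1},\quad \tau=\sqrt{1-\sigma^2}.
$$
This is the collision rule of [4]. It is convenient to store a two-sided i.i.d. sequence of coins at each scatterer and to shift it at each encounter. The dynamics is then invertible.

The map $S$ is an orthogonal involution and preserves $v+\sqrt M\,w$. Given a polynomial $q(v)=q_0+bv-\beta v^2/2$, assign the *charge* $q(v)$ to each tracer and the charge $b\sqrt M\,w-\beta w^2/2$ to each scatterer. Encounters conserve the total charge.

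When $\beta>0$ we call $G=e^q$ a *Maxwellian*. It defines a state $\mu_G$ in which the tracers form a Poisson process of intensity $G(v)\,dx\,dv/|v|$. The scatterers are independent, with density proportional to the exponential of their charge. This state contains infinitely many slow tracers.

Tracers that reach an end of the interval are removed. The left reservoir injects a Poisson stream of intensity $F_L(v)\,dv\,dt$ on $v>0$, where
$$
F_L(v)=a\,\nu_L T_L^{-1/2}e^{-v^2/2T_L},\qquad a=\sqrt{2/\pi}.
$$
Its total rate is $\nu_L$, and its pressure is proportional to $\Pi_L=\nu_L\sqrt{T_L}$. The right reservoir injects on $v<0$, with $F_R$ and $\Pi_R$ defined in the same way. We write $\varphi$ for the standard normal density.

Fix a time $t$, and call an initial tracer *active* if it reaches a scatterer or an end before $t$. Under $\mu_G$, the mean number of active tracers is
$$
\sum_d\int G(v)\min(t,d/|v|)\,dv=O(\log t)\qquad(t\to\infty), \tag{2.1}
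$$
where $d$ runs over the lengths of the gaps.

**Lemma 2.1.** *Start the chain in $\mu_G$ and let both reservoirs inject with intensity $G$. Then the state at time $t$ has law $\mu_G$, and the tracers ejected during $[0,t]$ form a Poisson process of intensity $G(v)\,dv\,ds$. On a ring, $\mu_G$ is invariant.*

*Proof.* The inactive tracers are merely translated, so we set them aside.

The *incoming data* are the scatterers, the coins, the active tracers labelled by the time at which their first flight ends, and the injected tracers labelled by their entry time. The *outgoing data* are the final scatterers and coins, the ejected tracers labelled by their exit time, and the remaining tracers labelled by the time at which their last flight began.

In these labels $dx/|v|=ds$. The asserted laws of both sets of tracers are therefore Poisson with intensity $G(v)\,dv\,ds$. Both have total mass (2.1) plus $t\int G$, and so have the same normalization.

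Energy conservation bounds the speeds, so there are finitely many encounters. For a fixed sequence of encounters and coins, the velocity variables undergo an orthogonal map, and each time label is shifted by a function of those variables. Hence Lebesgue measure is preserved, and ties and zero velocities occur only on a null set. The map from incoming to outgoing data is injective, since the dynamics can be run backwards.

Both laws have as density the same constant times the exponential of the total charge, which is conserved. The image of the incoming law is thus dominated by the asserted outgoing law. Both are probability measures, so they coincide. On a ring, omit the injected and ejected tracers. ∎

## 3 Non-equilibrium steady state

It is not known whether the driven chain has a steady state, so we work with time averages. Fix a cross-section that contains no scatterer. Let $\Phi_t(q)$ be the sum of $\operatorname{sgn}(v)\,q(v)$ over the crossings of this section during $[0,t]$.

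The particle and energy currents $(J_n,J_U)$ are any limit point of
$$
t^{-1}\bigl(\Phi_t(1),\ \Phi_t(v^2/2)\bigr)
$$
as $t\to\infty$ through the integers. Limit points exist, because the net transfer is bounded by what was initially present or has been injected. The entropy production in the reservoirs is
$$
\Sigma=\Bigl(\frac1{T_R}-\frac1{T_L}\Bigr)J_U+J_n\log\frac{\nu_L\sqrt{T_R}}{\nu_R\sqrt{T_L}}. \tag{3.1}
$$

**Theorem 3.1.** *Let $N$, $M$, $\gamma\in[0,N]$ and the positions of the scatterers be arbitrary. For Lebesgue-almost every initial configuration with finitely many tracers, almost surely every limit point satisfies the following.*

*(a) For all reservoirs,*
$$
\Sigma\ \ge\ \frac{(\Pi_L-\Pi_R)^2}{(\nu_L+\nu_R)\sqrt{T_LT_R}}.
$$

*(b) If $\nu_L\ge\nu_R$, $T_L\ge T_R$ and $Y=\sqrt{\nu_LT_L/(\nu_RT_R)}>1$, then*
$$
\frac12\,\nu_R\sqrt{T_LT_R}\;\frac{Y-1}{Y+1}\ \le\ J_U\ \le\ \frac12\,\nu_LT_L .
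$$

For $T_L>T_R$, put $\kappa=NJ_U/(T_L-T_R)$, so that Fourier's law corresponds to bounded $\kappa$. (In [4], the temperatures measured in the end cells replace $T_L$ and $T_R$.) Part (b) says that $\kappa\asymp N$, whether the spacing is fixed or equal to $1/N$.

Both parts follow from one inequality.

**Proposition 3.2.** *Let $G_L=e^{q_L}$ and $G_R=e^{q_R}$ be any two Maxwellians. In the setting of Theorem 3.1, almost surely,*
$$
\begin{aligned}
\liminf_{t\to\infty}\frac{\Phi_t(q_L-q_R)}{t}\ \ge\ &\int_0^\infty F_L\Bigl(1+\log\frac{G_L}{F_L}\Bigr)+\int_{-\infty}^0F_R\Bigl(1+\log\frac{G_R}{F_R}\Bigr)\\
&-\int_{-\infty}^0G_L-\int_0^\infty G_R .
\end{aligned}\tag{3.2}
$$

*Proof.* Choose a Maxwellian $G=e^q$ with $q\ge q_L$, $q\ge q_R$ and $\beta<\min(\beta_L,\beta_R)$. Let $F$ equal $F_L$ on $v>0$ and $F_R$ on $v<0$. Let $\psi$ equal $q_L-q$ on $v<0$ and $q_R-q$ on $v>0$.

By Fubini's theorem we may take the initial state random, with standard normal $w_i$ and Poisson tracers of intensity $\varphi(v)\,dx\,dv$. Let $\mathbb P$ be the law of the incoming data up to time $t$, and let $\mathbb P_G$ be their law in Lemma 2.1. These laws are equivalent. There are finitely many initial tracers, so (2.1) gives, almost surely,
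$$
\log\frac{d\mathbb P}{d\mathbb P_G}=\sum_{\rm in}\log\frac FG-t\int(F-G)+O(\log t).
$$
Here "in" and "out" refer to the tracers injected and ejected during $[0,t]$.

By Lemma 2.1 and the exponential formula for Poisson processes, the variable
$$
\frac{d\mathbb P_G}{d\mathbb P}\,\exp\Bigl(\sum_{\rm out}\psi-t\int(e^\psi-1)G\Bigr)
$$
has mean $1$ under $\mathbb P$. By Markov's inequality and the Borel–Cantelli lemma, it is at most $t^2$ for all large integers $t$. Hence
$$
\sum_{\rm out}\psi\ \le\ \sum_{\rm in}(\log F-q)+t\int(e^\psi G-F)+O(\log t). \tag{3.3}
$$

Now balance the charge $q_L-q$ to the left of the section, and the charge $q_R-q$ to its right. If $Q(t)$ is the sum of these two stored charges, then
$$
\sum_{\rm out}\psi=\sum_{{\rm in},L}(q_L-q)+\sum_{{\rm in},R}(q_R-q)-\Phi_t(q_L-q_R)-Q(t)+Q(0).
$$
By the choice of $q$, each tracer contributes a non-positive amount to $Q(t)$. Each scatterer contributes a strictly concave quadratic function of $w$. So $Q(t)$ is bounded above, however many tracers accumulate in the chain.

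Inserting this in (3.3) gives
$$
\Phi_t(q_L-q_R)\ \ge\ \sum_{{\rm in},L}\log\frac{G_L}{F_L}+\sum_{{\rm in},R}\log\frac{G_R}{F_R}+t\int(F-e^\psi G)-O(\log t).
$$
The law of large numbers for the injected streams yields (3.2). ∎

*Proof of Theorem 3.1.* We use the estimate
$$
\int_0^\infty a\,e^{xs-s^2/2}\,ds\le\frac1{1-ax}\qquad(ax<1). \tag{3.4}
$$
To see it, note that the densities $ae^{-s^2/2}$ and $a^{-1}e^{-s/a}$ on $s>0$ have the same mean $a$. Their ratio is log-concave, so the first exceeds the second exactly on an interval. Subtract from $e^{xs}$ its chord over that interval. The result times the difference of the densities is non-positive, and integration gives (3.4).

(a) Take $G_L=F_Le^{bv}$ and $G_R=F_Re^{bv}$, with
$$
ab=B:=\frac{\Pi_L-\Pi_R}{(\nu_L+\nu_R)\sqrt{T_LT_R}}.
$$
The linear terms cancel in $q_L-q_R$, so (3.2) bounds $\Sigma$. By (3.4),
$$
\Sigma\ge\nu_L+\nu_R+B(\Pi_L-\Pi_R)-\frac{\nu_L}{1+B\sqrt{T_L}}-\frac{\nu_R}{1-B\sqrt{T_R}}.
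$$
For our $B$, both denominators are positive and the two fractions add up to $\nu_L+\nu_R$. This proves (a).

(b) The upper bound is the rate at which energy is injected on the left. For the lower bound we may assume, by homogeneity, that $T_L=\nu_R=1$. Write $\nu_L=r^2$ and $T_R=y^{-2}$, so that $r,y\ge1$ and $Y=ry$. Take
$$
G_L=ar^2e^{bv-v^2/2},\qquad G_R=ar^2e^{bv-Y^2v^2/2},\qquad ab=Y-1 .
$$
The first two integrals in (3.2) equal $r^2Y$ and
$$
1+\log(r^2/y)-(Y-1)/y-(r^2-1)/2 .
$$
By (3.4), the last two are at most $r/y$ and $r^2$. With $\chi(x)=x-1-\log x$, we obtain
$$
(Y^2-1)J_U\ge(Y-1)\Bigl(r^2-\frac1y\Bigr)-\chi\Bigl(\frac ry\Bigr)-\chi(r)-\frac{(r-1)^2}2 .
$$
Since $\chi(x)\le(x-1)^2/(2\min(1,x))$ and $|r-y|\le Y-1$, we have
$$
\chi(r/y)\le\frac{(Y-1)^2}{2y},\qquad \chi(r)+\frac{(r-1)^2}2\le(Y-1)(r-1).
$$
Using $r^2-r+1\ge r$, we conclude that $(Y^2-1)J_U\ge(Y-1)^2/(2y)$. This is the claim. ∎

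The simulations in [4] use $\nu_L=220$, $\nu_R=180$, $T_L=81.818$ and $T_R=122.222$. Both $\Pi_L$ and $\Pi_R$ then equal $1989.97$ to six digits, and the bound (a) is negligible. Equal pressures require a different argument, for which we turn to the closed chain.

## 4 Energy transport

We now work on the ring $\mathbb R/N\mathbb Z$, with scatterers at the integers. The state is $\mu=\mu_G$ with $G=\rho\varphi$, and $\rho>0$ is fixed. Tracers are indexed by $l$ and scatterers by $i$.

### 4.1 Microscopic evolution

Describe an encounter by $\xi=(i,v,\omega)$, where $\omega$ lists the scatterers and all the other tracers. Then
$$
\mathbb E\sum_{\text{encounters in }[0,t]}F(\xi)=\rho t\sum_i\iint F(i,v,\omega)\,\varphi(v)\,dv\,\mu(d\omega). \tag{4.1}
$$
This is the usual formula for the flux of an invariant measure through a section. Indeed, in terms of the time $s$ to the encounter, the tracers have intensity $\rho\varphi(v)\,dv\,ds$. Conditioning a Poisson process to contain a point leaves the other points unchanged.

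The formula holds for the states just before and just after the encounters. The measure on its right side, together with the coins, is invariant under the map from one encounter to the next.

**Proposition 4.1.** *Fix $N\ge2$ and any $\gamma\in[0,N]$. Tag a tracer as it leaves an encounter distributed according to (4.1), normalized, and let $x(t)$ be its unwrapped displacement. Then there are $C_1,C_2>0$ such that, for large $t$,*
$$
C_1\,t^2/\log^2t\le\mathbb E\,x(t)^2\le C_2\,t^2 .
$$

*Proof.* The upper bound follows from energy conservation.

The map to the next encounter of the same tracer is a bijection, and is piecewise a power of the map to the next encounter. It therefore preserves the law. So the successive velocities $v_0,v_1,\dots$ of the tracer form a stationary sequence with standard normal marginals.

By Birkhoff's theorem, $n^{-1}\sum_{m<n}\operatorname{sgn}v_m$ converges to a limit $\bar s$. The total momentum $\mathcal P$ is invariant, so
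$$
\mathbb E[\bar s\,\mathcal P]=\mathbb E[\operatorname{sgn}(v_0)\,\mathcal P]=a.
$$
Thus $\bar s\ne0$ with positive probability.

The first $n$ flights take a time $t_n=\sum_{m<n}|v_m|^{-1}$. Truncating the terms at $n\log n$ and applying Markov's inequality gives
$$
\mathbb P(t_n>An\log n)\le C/\log n+C/A.
$$
Take $A$ large. With probability bounded below, the tracer then completes at least a constant times $t/\log t$ flights by time $t$, and $|x(t)|$ is at least a fixed fraction of their number. ∎

The next lemma is the only place where we need the coins to be random. Let $S$ act on $\xi$ through $(v,w_i)$, and put
$$
D(F)=\rho\sum_i\iint|F|^2\varphi\,dv\,d\mu.
$$

**Lemma 4.2.** *Let $0<\theta<1$ and $F\circ S=-F$. Sum $F$ over the states just before those encounters in $[0,t]$ which have $\epsilon=1$, or over those which have $\epsilon=0$. Each sum has $L^2$ norm at most $\sqrt{tD(F)/(\theta(1-\theta))}$.*

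*Proof.* Summing over all encounters, let
$$
M^+=\sum(\epsilon-\theta)F(\xi),\qquad M^-=\sum(\epsilon-\theta)F(S^\epsilon\xi).
$$
Each coin is independent of what precedes it, so $M^+$ is a sum of martingale differences.

By Lemma 2.1, the coins at time $t$ are i.i.d. and independent of the configuration at that time. The backward evolution finds $S^\epsilon\xi$ before it reads $\epsilon$. So $M^-$ is a sum of martingale differences in reversed time.

By (4.1), both have second moment $\theta(1-\theta)tD(F)$. The two sums in the lemma equal $(M^+-M^-)/(2(1-\theta))$ and $-(M^++M^-)/(2\theta)$. ∎

### 4.2 Return to equilibrium

For the rest of the paper we let $N\to\infty$ and assume that
$$
N\theta(1-\theta)\to\infty,\qquad\text{equivalently,}\qquad \gamma\to\infty\ \text{ and }\ N-\gamma\to\infty. \tag{4.2}
$$

Let $\mathcal H$ be the real Hilbert space of pairs $f=(f_1(v),f_2(w))$ with $\int f_2\varphi=0$ and
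$$
\|f\|^2=\rho\int f_1^2\,\frac{\varphi\,dv}{|v|}+\int f_2^2\,\varphi\,dw<\infty .
$$
For $k=2\pi m/N$, with $m\ge0$ a fixed integer, define the field
$$
f^k=N^{-1/2}\Bigl(\sum_le^{\mathrm ikx_l}f_1(v_l)+\sum_ie^{\mathrm iki}f_2(w_i)\Bigr).
$$
The first sum is understood as a centered Poisson integral, so that $\|f^k\|_2=\|f\|$. Momentum and energy correspond to the orthogonal vectors
$$
p=(v,\sqrt M\,w),\qquad u=\bigl(v^2/2,(w^2-1)/2\bigr),
$$
with $\|p\|^2=\rho a+M$ and $\|u\|^2=(\rho a+1)/2$. The particle number $(1,0)$ does not belong to $\mathcal H$, because of the slow tracers.

**Proposition 4.3.** *If $f\in\mathcal H$ is orthogonal to $p$ and $u$, then for all fixed $m$ and $\delta>0$,*
$$
\Bigl\|\frac1{\delta N}\int_0^{\delta N}f^k(s)\,ds\Bigr\|_2\to0 . \tag{4.3}
$$

*Proof.* By stationarity, the $f$ satisfying (4.3) form a closed subspace. We exhibit enough of its elements.

*Step 1.* Let $\Delta(v,w)$ be bounded, satisfy $\Delta\circ S=-\Delta$, and vanish unless $\eta<|v|<1/\eta$ for some $\eta>0$. Put
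$$
\Delta_1(v)=\int\Delta\,\varphi(w)\,dw,\qquad \Delta_2(w)=\int\Delta\,\varphi(v)\,dv,\qquad f_\Delta=(|v|\Delta_1,\ \rho\Delta_2).
$$
Antisymmetry gives $\int\Delta_2\varphi=0$, so $f_\Delta\in\mathcal H$. We show that $f_\Delta$ satisfies (4.3).

Let $d_{li}\in(0,N]$ be the distance from tracer $l$ to scatterer $i$ in its direction of motion. For a fixed integer $R<N$, set
$$
A=N^{-1/2}\sum_{l,i}e^{\mathrm iki}\Delta(v_l,w_i)\,(1-d_{li}/R)_+ .
$$
Between encounters, $A$ has derivative
$$
A'=N^{-1/2}R^{-1}\sum_{l,i}e^{\mathrm iki}\,|v_l|\,\Delta(v_l,w_i)\,\mathbf 1(d_{li}<R).
$$
At an encounter $\xi$ it jumps by $-F_1(\xi)+\epsilon F_2(\xi)$, where
$$
F_1=N^{-1/2}e^{\mathrm iki}\Delta(v,w_i),\qquad F_2=A^+\circ S-A^+ .
$$
Here $A^+(\xi)$ is the value of $A$ when the tracer at $i$ is regarded as leaving $i$. Both $F_1$ and $F_2$ are odd under $S$.

Each is at most $CN^{-1/2}$ times the sum of $R$ and the number of other tracers with $|v|>\eta$ within distance $R$ of $i$. Hence $D(F_1)$ and $D(F_2)$ are bounded uniformly in $N$. So is the variance of $A$, by finite-range dependence. Lemma 4.2 gives
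$$
\Bigl\|\int_0^tA'\,ds\Bigr\|_2\le C_R\Bigl(1+\sqrt{t/(\theta(1-\theta))}\Bigr).
$$
For $t=\delta N$ this is $o(N)$, by (4.2).

To compare $A'$ with $f_\Delta^k$, split the Poisson process into its intensity and its centered part. The intensity contributes $N^{-1/2}\sum_ie^{\mathrm iki}\rho\Delta_2(w_i)$. In the centered part, write $\Delta=\Delta_1+(\Delta-\Delta_1)$.

Exactly $R$ scatterers have $d_{li}<R$. So the term $\Delta_1$ gives the tracer part of $f_\Delta^k$, up to an error of norm $O(kR)$. In the term $\Delta-\Delta_1$, the contributions of different $i$ are orthogonal, because each is centered in $w_i$. Each has second moment $O(1/(NR))$. Therefore
$$
\|A'-f_\Delta^k\|_2\le C(kR+R^{-1/2}),
$$
with $C$ independent of $R$. Letting $N\to\infty$ and then $R\to\infty$ proves (4.3) for $f_\Delta$.

*Step 2.* It remains to show that any $g\in\mathcal H$ orthogonal to all $f_\Delta$ is a combination of $p$ and $u$. Put $U(v,w)=g_1(v)+g_2(w)$. Then
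$$
0=\langle g,f_\Delta\rangle=\rho\iint U\Delta\,\varphi(v)\varphi(w)\,dv\,dw.
$$
Take for $\Delta$ the sign of $U-U\circ S$, restricted to the set where both the incoming and the outgoing speed lie in $(\eta,1/\eta)$. Since $\eta$ is arbitrary, $U=U\circ S$ almost everywhere.

Let $H_n$ be the orthonormal Hermite polynomials. The coefficients $\alpha_n=\int g_1H_n\varphi$ and $\alpha_n'=\int g_2H_n\varphi$ are finite by the Schwarz inequality. Test $U=U\circ S$ against $H_n(v)$ and $H_n(w)$. Mehler's formula gives, for $n\ge1$,
$$
\alpha_n=(-\sigma)^n\alpha_n+\tau^n\alpha_n',\qquad \alpha_n'=\tau^n\alpha_n+\sigma^n\alpha_n' .
$$
For $n\ge3$ we have $|\sigma|^n+\tau^n<1$, since $\sigma\tau\neq0$. Hence $\alpha_n=\alpha_n'=0$. For $n=1,2$ we get $\alpha_1'=\sqrt M\,\alpha_1$ and $\alpha_2'=\alpha_2$.

The functions $g_1\varphi$ and $g_2\varphi$ have exponential moments, so they are determined by these coefficients. Thus $g$ is a combination of $p$, $u$ and $(1,0)$. The last coefficient vanishes because $g\in\mathcal H$. ∎

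We can now identify the sound modes. Put
$$
\phi_\pm=\frac1{\sqrt2}\Bigl(\frac p{\|p\|}\pm\frac u{\|u\|}\Bigr),\qquad c=\frac{\rho a}{\|p\|\,\|u\|}.
$$

**Theorem 4.4.** *Under (4.2), for each fixed $m\ge1$,*
$$
\sup_{0\le t\le N}\bigl\|\phi_\pm^k(t)-e^{\pm\mathrm ickt}\phi_\pm^k(0)\bigr\|_2\to0 .
$$

*Proof.* The fields $p^k$ and $u^k$ do not jump at encounters. Their derivatives are $\mathrm ik\,j_p^k$ and $\mathrm ik\,j_u^k$, where $j_p=(v^2,0)$ and $j_u=(v^3/2,0)$. We have
$$
\langle j_p,u\rangle=\langle j_u,p\rangle=\rho a,\qquad \langle j_p,p\rangle=\langle j_u,u\rangle=0.
$$
Hence
$$
\frac d{dt}\phi_\pm^k=\pm\mathrm ick\,\phi_\pm^k+\mathrm ik\,g_\pm^k, \tag{4.4}
$$
with $g_\pm$ orthogonal to $p$ and $u$.

The difference to be estimated is $\mathrm ik\int_0^te^{\pm\mathrm ick(t-s)}g_\pm^k(s)\,ds$. Cut $[0,t]$ into blocks of length $\delta N$ and a remainder, and freeze the exponential on each block. The remainder and the freezing cost $O(\delta)$. Each of the at most $1/\delta$ blocks contributes $o(1)$, by Proposition 4.3. Finally let $\delta\to0$. ∎

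In particular,
$$
\mathbb E\bigl[u^k(t)\overline{u^k(0)}\bigr]=\|u\|^2\cos(ckt)+o(1).
$$
A small excess of energy thus splits into two peaks moving at speeds $\pm c$, with no central peak. A splitting of this kind was seen in the simulations of [4].

## 5 Heat conductivity

For equal pressures and temperatures close to $1$, the entropy production (3.1) is $(T_L-T_R)(J_U-J_n)$ to leading order. The heat current conjugate to this forcing is therefore
$$
J=\sum_l\bigl(v_l^3/2-v_l\bigr)=\sqrt N\,j^0,\qquad j=(v^3/2-v,\,0).
$$
The first, third and fifth absolute moments of $\varphi$ are $a$, $2a$ and $8a$. It follows that $j$ is orthogonal to $p$ as well as to $u$, so $J$ has no convective part.

We cut off the Green–Kubo formula at the crossing time and define
$$
\kappa_N=\sup_{0<t\le N}\frac1{2Nt}\,\mathbb E\Bigl(\int_0^tJ(s)\,ds\Bigr)^2 .
$$
Normal conduction corresponds to bounded $\kappa_N$, and ballistic conduction to $\kappa_N\asymp N$.

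**Theorem 5.1.** *Under (4.2), for every $\rho>0$ and $M\ne1$, we have $\kappa_N\to\infty$ and $\kappa_N/N\to0$.*

*Proof.* Cutting $[0,t]$ into blocks of length $\delta N$ and applying Proposition 4.3 gives
$$
\Bigl\|\int_0^tj^0\,ds\Bigr\|_2\le t\cdot o(1)+\min(t,\delta N)\,\|j\|,
$$
uniformly in $t\le N$. Hence $\limsup\kappa_N/N\le\delta\|j\|^2$ for every $\delta>0$.

For the divergence, fix an integer $K$. Summing over $k=2\pi m/N$ with $1\le m\le K$, put
$$
O=\sum_k\bigl(|\phi_+^k|^2-|\phi_-^k|^2\bigr)=\frac2{\|p\|\,\|u\|}\sum_k\operatorname{Re}\bigl(p^k\overline{u^k}\bigr).
$$
Joint cumulants of order $n$ of the fields $p^k,u^k,j_p^k,j_u^k$ are $O(N^{1-n/2})$. Thus all their moments are bounded, and Wick's rule gives $\mathbb E\,O^2\to2K$. The third cumulant of the Poisson process gives
$$
\mathbb E\bigl[J\,p^k\overline{u^k}\bigr]=\rho\int\Bigl(\frac{v^3}2-v\Bigr)\,v\,\frac{v^2}2\,\frac{\varphi\,dv}{|v|}=\rho a .
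$$
Therefore $\mathbb E[JO]=2Kc$.

By (4.4) and the moment bounds, $\|O(t)-O(0)\|_2\le C_Kt/N$. By Theorem 4.4 and Hölder's inequality,
$$
\sup_{t\le N}\|O(t)-O(0)\|_2\to0 .
$$

The dynamics, coins included, is a measure-preserving flow. Let $\mu_J$ and $\mu_O$ be the spectral measures of $J$ and $O$ for its unitary group, with frequency variable $\lambda$. The first bound on $O$ implies
$$
\int\lambda^2\,d\mu_O\le C_K^2/N^2 .
$$
The second implies $\mu_O(|\lambda|>1/N)\to0$, because
$$
\frac1N\int_0^N\|O(t)-O(0)\|_2^2\,dt=2\int\Bigl(1-\frac{\sin N\lambda}{N\lambda}\Bigr)d\mu_O .
$$
For $J$ and $t\le N$, we have
$$
2Nt\,\kappa_N\ge\int\frac{\sin^2(\lambda t/2)}{(\lambda/2)^2}\,d\mu_J\ge\frac{t^2}2\,\mu_J(|\lambda|\le1/t).
$$

Let $I_0=\{N|\lambda|\le1\}$, and let $I_n=\{2^{n-1}<N|\lambda|\le2^n\}$ for $n\ge1$. Taking $t=2^{-n}N$ above shows that $\mu_J(I_n)\le4\cdot2^n\kappa_N$. The Schwarz inequality on each $I_n$ now gives
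$$
2Kc=\mathbb E[JO]\le2\sqrt{\kappa_N}\sum_{n\ge0}2^{n/2}\sqrt{\mu_O(I_n)} .
$$
The term $n=0$ tends to $\sqrt{2K}$. Each term with $n\ge1$ tends to zero and is at most $2C_K2^{-n/2}$. By dominated convergence,
$$
\liminf_{N\to\infty}\kappa_N\ge Kc^2/2 .
$$
Since $K$ is arbitrary, $\kappa_N\to\infty$. ∎

The proof of the divergence uses (4.2) only through Theorem 4.4. It therefore applies to $\gamma=N$ if sound propagates in the deterministic chain as in that theorem, which we have not proved. Theorem 3.1 and Proposition 4.1 hold for the deterministic chain without any such assumption.
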